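\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\title{On sets defining many ordinary lines and no ordinary triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cP$ be a set of $n$ points in the real plane, with no $k$ collinear and no three pairwise joined by ordinary lines. Erd\H{o}s asked how many ordinary lines $\cP$ can span. We prove that, for fixed $k\geq 4$, the answer depends on whether $6$ divides $n$. If it does not, the maximum is $(\frac1{12}+o(1))n^2$. If it does, and $n$ is sufficiently large, the maximum is exactly $\frac19n^2+n-\nu(n)$, for an explicit $\nu(n)\in\{0,1,3\}$, and the extremal sets are unions of three cosets of a subgroup of an elliptic curve. The upper bounds use a recent theorem on collinear triples.
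\end{abstract}

\maketitle

\section{Introduction}

This article concerns a question of Erd\H{o}s \cite{Erdos} and the recent work on it of Alexeev, Putterman, Sawhney, Sellke and Valiant \cite{APSSV}. Let $\cP$ be a set of $n$ points in the real plane. A line is {\em ordinary} if it contains exactly two points of $\cP$, and three points pairwise joined by ordinary lines form an {\em ordinary triangle}. Let $F_{r,k}(n)$ be the largest number of ordinary lines which $\cP$ can span if no $k$ of its points are collinear and no $r$ of them are pairwise joined by ordinary lines. Erd\H{o}s asked for the behaviour of this function, and hoped that it is $o(n^2)$. The question is Problem 960 in Bloom's list of Erd\H{o}s problems. Its first non-trivial case is $r=3$ and $k\geq4$.

F\"uredi and Pal\'asti \cite{FP} and Escudero \cite{Escudero} found sets with no four points collinear and no ordinary triangle. By deleting a subgroup of index seven from a cyclic subgroup of an elliptic curve, the authors of \cite[Theorem 2.1]{APSSV} proved that
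\begin{equation}\label{lower}
F_{3,k}(n)\geq \tfrac1{12}n^2-\tfrac{10}3n
\end{equation}
for $k\geq4$ and $n\geq72$. The upper bound recorded there is Mantel's bound $\frac14n^2$.

Here we close this gap. We shall prove in Theorem~\ref{main} that, for fixed $k\geq4$ and $n$ sufficiently large,
$$
F_{3,k}(n)=\begin{cases}\frac19n^2+n-\nu(n)&\text{if } 6\mid n,\\[2pt] (\frac1{12}+o(1))n^2&\text{if } 6\nmid n,\end{cases}
\qquad\text{where}\quad
\nu(n)=\begin{cases}1&\text{if } 9\nmid n,\\ 3&\text{if } 9\mid n,\ 27\nmid n,\\ 0&\text{if } 27\mid n.\end{cases}
$$
Thus \eqref{lower} is asymptotically sharp in five residue classes modulo $6$, and not in the sixth. The reason is that the examples of Section~\ref{cubics} are the only large ones with more than $(\frac1{12}+\varepsilon)n^2$ ordinary lines, and their sizes are multiples of $6$.

Besides standard results we use the following theorem, the main result of the recent preprint \cite{CT}. We take it as a black box, in the form announced in the abstract of that article.

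\begin{theorem}[\cite{CT}]\label{triples}
For all $k$ and $\delta>0$ there is a $c>0$ such that the following holds for $n$ sufficiently large. In a set of $n$ points in the real plane with no $k$ collinear, every family of at least $\delta n^2$ collinear triples on distinct lines contains at least $cn^2$ triples whose points all lie on one irreducible cubic.
\end{theorem}

Theorem~\ref{triples} enters only through Lemma~\ref{oncubic}, so it is not needed for the examples, nor for sets which lie on an irreducible cubic.

In Sections~\ref{graph} and \ref{tangents} we collect what is needed to place $\cP$ inside a subgroup of order $O(n)$ of a single cubic. The passage from cubics to finite subgroups follows the scheme of Tao and Vu \cite{TVsum} for sum-avoiding sets. In Sections~\ref{stable} and \ref{compact} we solve the resulting additive problem, and in Section~\ref{structure} we prove the structure theorems. We work in the projective plane, which makes no difference to $F_{3,k}(n)$.

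\section{Cubic curves}\label{cubics}

Let $\cC$ be a real irreducible cubic, with a real flex chosen as origin. Its smooth real points form an abelian group $\Gamma$, in which three points sum to zero if and only if they are the intersection of $\cC$ with a line. If $\cC$ is smooth then $\Gamma$ is $\RR/\ZZ$ or $\RR/\ZZ\times\ZZ/2$. If $\cC$ is acnodal then $\Gamma$ is $\RR/\ZZ$. Otherwise $\Gamma$ is $\RR$ or $\RR\times\ZZ/2$. See \cite[Section 2]{GT} for these facts. In particular, multiplication by an integer $r\neq0$ is at most $2|r|$-to-one. The tangent at $x$ meets $\cC$ again at $-2x$, and a point of the plane lies on at most six tangents.

Let $\cC$ be smooth with two real components, and let $G_0\cong\ZZ/2\times\ZZ/4m$ be a subgroup of $\Gamma$. Let $U=x_0+G_0$ be a coset such that $3x_0\in G_0$ and $U$ has no element of order $9$. Let $G_1$ be the group generated by $U$, and let
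$$
\eta:G_1\to G_1/2G_1\cong(\ZZ/2)^2
$$
be the quotient map. The $2$-torsion subgroup of $G_1$ is mapped onto a subgroup of order two. For an element $b$ outside this subgroup, we call
$$
\{x\in U \mid \eta(x)\neq b\}
$$
a {\em three-coset set}. It has $n=6m$ points, no four of them collinear.

\begin{lemma}\label{example}
There is a three-coset set of size $n$ for every positive multiple $n$ of $6$. Every such set spans exactly $\frac19n^2+n-\nu(n)$ ordinary lines and has no ordinary triangle.
\end{lemma}

\begin{proof}
We may take $x_0$ to have order a power of $3$. If $3\nmid m$ then every choice of $U$ is allowed, and $U$ contains one solution of $3x=0$. If $3\mid m$ and $9\nmid m$ then only $U=G_0$ is allowed, and it contains three solutions. If $9\mid m$ then precisely the cosets $U\neq G_0$ are allowed, and they contain none. So three-coset sets exist, and each contains $\nu(n)$ flexes.

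Let $E,O,V$ be the fibres of $\eta$ in the set, where $\eta(E)=0$. Each has $n/3$ points. The coset $U$ is closed under $(x,y)\mapsto-x-y$. Hence the ordinary lines are the $n^2/9$ lines joining $O$ to $V$ and the $n-\nu(n)$ tangents at the points which are not flexes. The tangent at $x$ joins $x$ to $-2x\in E$.

An ordinary triangle with vertices $o\in O$ and $v\in V$ would have $-2o=-2v$ as its third vertex. Then $o-v$ would be a $2$-torsion point with $\eta(o-v)=b$, which is impossible. A triangle of three tangents would have vertices $x,-2x,4x$, with $x$ of order $9$, which is also impossible.
\end{proof}

\section{The graph of ordinary lines}\label{graph}

Two points of $\cP$ are {\em adjacent} if they span an ordinary line. From now on $k$ is fixed, no $k$ points of $\cP$ are collinear, and this graph has no triangle.

We consider a sequence of such sets with $n\to\infty$, suppress the index, and take all limits along a fixed non-principal ultrafilter. Curves, groups and subsets may all depend on the index. We write $a\gg b$ if $b=O(a)$, and call a set {\em large} if its size is $\gg n$. The words {\em almost all} refer to Loeb measure, the countably additive extension of the limit of normalised counting measure. Thus a property of $s$-tuples of $\cP$ holds for almost all of them if it has $o(n^s)$ exceptions. We shall use that every set of positive measure contains a large set, and that Fubini's theorem holds.

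\begin{lemma}\label{oncubic}
\begin{enumerate}[(i)]
\item Every large subset of $\cP$ has a large subset on a real irreducible cubic.
\item If $\cC$ is an irreducible cubic then only $o(n^2)$ pairs of points of $\cP$ lie on a non-ordinary line which meets both $\cP\cap\cC$ and $\cP\setminus\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Mantel's theorem a large set $R$ contains $\gg n^2$ non-adjacent pairs. So there are $\gg n^2$ collinear triples on distinct lines, each with at least two points in $R$. By Theorem~\ref{triples}, $\gg n^2$ of them lie on an irreducible cubic. This cubic contains $\gg n$ points of $R$, and is therefore real.

If (ii) fails then there are $\gg n^2$ collinear triples on distinct lines, each having a point on $\cC$ and a point off $\cC$. An irreducible cubic containing $\gg n^2$ of them is different from $\cC$ and meets it in $\gg n$ points, contradicting B\'ezout's theorem.
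\end{proof}

A {\em coset progression} of rank $d$ in $\Gamma$ is a set
$$
Q=H+\{a_1v_1+\dots+a_dv_d \mid a_i\in\ZZ,\ |a_i|\leq L_i\},
$$
where $H$ is a finite subgroup. Its {\em volume} is $|H|\prod(2L_i+1)$. The use of midpoints, as in the next lemma, goes back to Sudakov, Szemer\'edi and Vu \cite{SSV}.

\begin{lemma}\label{midpoints}
Let $Q$ have rank $O(1)$ and volume $O(n)$, and let $R\subseteq x_0+Q$ be large. Then for $\gg n^3$ triples $(x,y,z)\in R^3$ the sums $x+y$, $x+z$, $y+z$ all lie in $\{2w\mid w\in R\}$.
\end{lemma}

\begin{proof}
Fix an integer $N$ and define $Q_N$ by replacing each $L_i$ with $L_i/N$. Boundedly many translates of $Q_N$ cover $Q$, so $Q_N$ is large. Choose $u,v\in Q_N$ and $w\in x_0+Q+Q+Q$ uniformly at random. For $0\leq i,j<N$ the point $w+iu+jv$ lies in $R$ with probability $|R|/|Q+Q+Q|\geq\delta$, where $\delta>0$ does not depend on $N$.

So, with probability at least $\delta/2$, this happens for at least $\delta N^2/2$ pairs $(i,j)$. If $N$ is large enough, the multidimensional Szemer\'edi theorem \cite{FK} then gives $w'=w+iu+jv$ and $1\leq r<N$ such that
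$$
w'+r\{0,u,2u,v,2v,u+v\}\subseteq R.
$$
The triple $(w',w'+2ru,w'+2rv)$ is as required, and each triple arises from $O(1)$ choices of $(u,v,w)$.
\end{proof}

A {\em carrier} is a subgroup $G$ of order $O(n)$ of a smooth or acnodal cubic, such that $G\cap\cP$ is large.

\begin{lemma}\label{carrier}
Every large subset of $\cP$ has a large subset contained in a carrier. If $G$ is a carrier then $-2x\in\cP$ for almost all $x\in G\cap\cP$.
\end{lemma}

\begin{proof}
Let $\cC$ be a real irreducible cubic such that $A=\cP\cap\Gamma$ is large. By Lemma~\ref{oncubic}(ii), almost all pairs $x,y\in A$ with $-x-y\notin A$ are adjacent. Hence
\begin{equation}\label{notri}
\text{for almost all } x,y,z\in A,\text{ one of } x+y,\ x+z,\ y+z \text{ lies in } -A.
\end{equation}
It follows that every large subset of $A$ has additive energy $\gg n^3$. By the Balog--Szemer\'edi--Gowers theorem \cite{TVbook} and Freiman's theorem in abelian groups \cite{GR}, it has a large subset $R$ in a translate $x_0+Q$ of a coset progression of rank $O(1)$ and volume $O(n)$.

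If $\{x\in A\mid -2x\notin A\}$ were large, Lemma~\ref{midpoints} would now contradict \eqref{notri}. So $-2x\in A$ for almost all $x\in A$, which proves the second statement.

For the first statement we may assume, by Lemma~\ref{oncubic}(i), that the given set lies in $A$. Choose its large subset $R$, and the progression $Q$, so that the rank $d$ is minimal. Then each $L_i$ tends to infinity. Moreover, there is no relation $\sum a_iv_i\in H$ with $a\neq0$ and $|a_i|=O(L_i)$. Indeed, suppose $a=ga'$ is such a relation, with $a'$ primitive. Adjoining $\sum a_i'v_i$ to $H$ multiplies its order by at most $g$. Project the box $\prod[-L_i,L_i]$ along $a'$. Each point of the lattice $\ZZ^d/\ZZ a'$ in the image has $g$ lifts in a bounded dilate of the box, so there are $O(\prod L_i/g)$ such points. By the discrete John theorem \cite[Lemma 3.36]{TVbook} they lie in a progression of rank at most $d-1$ and comparable volume. This contradicts the minimality of $d$.

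Let $x,y$ be independent and uniform in $R$. For $0\leq i<j$, let $\rho(i,j)$ be the limit of the probability that $(-2)^ix+(-2)^jy\in-A$. Since $(-2)^jy\in A$ for almost all $y\in R$, statement \eqref{notri} gives
$$
\rho(0,j)+\rho(0,l)+\rho(j,l)\geq1\qquad(0<j<l).
$$
So there is an $i$ for which $\rho(i,j)$ does not tend to zero as $j\to\infty$. Put $\lambda=(-2)^{j-i}$ and $W=\{w\mid(-2)^iw\in-A\}$. Then $|W|=O(n)$, and $\rho(i,j)$ is the limiting probability that $x+\lambda y\in W$.

Suppose $d\geq1$. If $x+\lambda y=x'+\lambda y'$ then, as there are no relations, the coefficient of $v_s$ in $y-y'$ is at most $2L_s/|\lambda|$ in absolute value. So each $w$ has $O(n/|\lambda|)+o(n)$ representations, and $\rho(i,j)=O(1/|\lambda|)$, a contradiction.

Hence $R\subseteq x_0+H$, and $\rho(i,j)$ is at most the limit of $|W\cap((1+\lambda)x_0+H)|/|R|$. These numbers are not summable over $j$, so two of the cosets coincide. Thus $x_0$ has bounded order modulo $H$, and $H+\langle x_0\rangle$ is a group of order $O(n)$ containing $R$. Only smooth and acnodal cubics have large finite subgroups.
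\end{proof}

\section{Chords and tangents}\label{tangents}

A tangent which is ordinary for $G\cap\cP$ could contain a point of $\cP$ off the curve. In this section we prove the lemmas which control such points.

For a smooth or acnodal cubic $\cC$, let $\psi$ be the holomorphic homomorphism from $\CC$ onto the smooth complex points of $\cC$, normalised so that it identifies $\RR/\ZZ$ with the identity component of $\Gamma$. Its kernel has rank two if $\cC$ is smooth and rank one if $\cC$ is acnodal. Throughout this section $G,G_1,G_2$ are subgroups of order $O(n)$ of such cubics $\cC,\cC_1,\cC_2$.

\begin{lemma}\label{linear}
Let $Z\subset\cC_1\times\cC_2$ be an irreducible curve of degree $O(1)$ whose two projections are non-constant. If $Z$ contains $\gg n$ points of $G_1\times G_2$ then there are a real $\lambda\neq0$ and a constant $c$ such that $(\psi_1(u),\psi_2(\lambda u+c))\in Z$ for all $u\in\CC$. If both cubics are acnodal then $c$ can be taken to be real.
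\end{lemma}

\begin{proof}
The curve $Z$ is real, since it has many real points. The ratio $du_2/du_1$ of the invariant differentials is a rational function of bounded degree on $Z$. Suppose it is not constant. Then, in the coordinates $(u_1,u_2)$ on the components of $\Gamma_1\times\Gamma_2$, the real part of $Z$ consists of $O(1)$ points and $O(1)$ strictly convex arcs in unit squares. The points of $G_1\times G_2$ lie on an $O(n)\times O(n)$ grid, so by Jarn\'ik's theorem \cite{Jarnik} each arc contains $O(n^{2/3})$ of them. This is a contradiction. So the ratio is a constant $\lambda$, which is real and non-zero. Integrate along a real arc and continue analytically.
\end{proof}

\begin{lemma}\label{chords}
If $q\notin\cC$ then only $o(n)$ lines through $q$ contain two points of $G$.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{linear} applies to a component, other than the diagonal, of the curve of pairs collinear with $q$. Let $g$ be the composition of $\psi$ with the projection from $q$. This is a non-constant periodic meromorphic function, and
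$$
g(u)=g(\lambda u+c)=g(-(1+\lambda)u-c).
$$
So multiplication by $\lambda$, and by $1+\lambda$, maps the group of periods of $g$ onto itself. Hence $|\lambda|=|1+\lambda|=1$, which is impossible for real $\lambda$.
\end{proof}

We say that $G_2$ {\em meets the tangents} of $G_1$ if there are $\gg n$ pairs $(x,y)\in G_1\times G_2$ such that $y$ lies on the tangent to $\cC_1$ at $x$.

\begin{lemma}\label{mutual}
If $\cC_1\neq\cC_2$ then $G_1$ and $G_2$ cannot each meet the tangents of the other.
\end{lemma}

\begin{proof}
Suppose $G_2$ meets the tangents of $G_1$. By Lemma~\ref{linear}, the point $\varphi(u)=\psi_2(\lambda u+c)$ lies on the tangent at $\psi(u)=\psi_1(u)$ for all $u$. Let $\Lambda_1,\Lambda_2$ be the groups of periods of $\psi,\varphi$. A point lies on finitely many tangents, and a tangent meets $\cC_2$ in finitely many points. So $\Lambda_1\cap\Lambda_2$ has finite index in both groups, and the cubics are both smooth or both acnodal.

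Suppose they are smooth, and let $B$ be the finite group $\psi(\Lambda_2)$. The tangents at the points of $\psi(u)+B$ all pass through $\varphi(u)$. If $B$ has an element $t$ of order two then, since the tangents at $x$ and $x+t$ meet at $-2x$, we get $\varphi(u)\in\cC_1$ for all $u$, which is false. So $|B|$ is odd. Choose $u$ such that $y=\varphi(u)$ is a complex point of $\cC_1\cap\cC_2$. Every $x\neq y$ in $\psi(u)+B$ satisfies $-2x=y$, and two solutions of this equation differ by a $2$-torsion point. Hence $|B|\leq2$, so $B=0$ and $\Lambda_2\subseteq\Lambda_1$.

Take affine coordinates with a generic line at infinity. Then $\varphi=\psi+\beta\psi'$, where $\beta$ is a non-zero meromorphic function on $\CC/\Lambda_2$. It has at most three poles, those of $\varphi$. At each pole of $\psi$, of which there are at least three, $\beta$ has a simple zero with $\beta'=1$. So these are all its zeros, and the residues of $1/\beta$ have sum $3$. This is impossible on a torus.

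So the cubics are acnodal. In suitable real coordinates $\cC_1$ is parametrised by $(\cos\theta:\sin\theta:\cos3\theta)$, where $\theta$ is a real affine function of $u$. The tangent at $\theta$ is
\begin{equation}\label{tangent}
z=\mathrm{Re}\big((2e^{2i\theta}-e^{-4i\theta})(x+iy)\big).
\end{equation}
The coordinates $x,y,z$ of $\varphi$ form a real basis of the span of $\cos s$, $\sin s$, $\cos3s$, where $s=\lambda\theta+s_0$, and we may assume that $\lambda>0$. Write
$$
x+iy=ae^{i\lambda\theta}+a'e^{-i\lambda\theta}+a''\cos3s,
$$
and compare frequencies in \eqref{tangent}. Only $\pm\lambda$ and $\pm3\lambda$ can occur on the left. If $a''\neq0$ then $4+3\lambda$ occurs on the right. So $a''=0$, and $3\lambda$ does occur on the left.

If $a'\neq0$ then the highest frequency on the right is $4+\lambda$, so $\lambda=2$. The absence of the frequencies $4$ and $0$ gives $a=0$ and $\mathrm{Re}\,a'=0$. Then $\varphi$ is the point of $\cC_1$ with parameter $\pi/2-2\theta$, which is false. So $a'=0$. Unless $\lambda=1$, the frequency $2+\lambda$ now occurs on the right and not on the left. Hence $\lambda=1$. Scaling so that $a=e^{i\alpha}$, we obtain
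$$
x+iy=e^{i(\theta+\alpha)},\qquad z=\cos\alpha\cos3\theta-3\sin\alpha\sin3\theta .
$$
Thus $\cC_2$ is obtained from $\cC_1$ by rotating $(x,y)$ and multiplying $z$ by $\sqrt{1+8\sin^2\alpha}$. This factor exceeds $1$, since $\cC_2\neq\cC_1$. So the maximum of $|z|/\sqrt{x^2+y^2}$ is larger on $\Gamma_2$ than on $\Gamma_1$. If $G_1$ also met the tangents of $G_2$ then the same argument, in the rotated and rescaled coordinates, would give the opposite inequality.
\end{proof}

\section{Stable sets}\label{stable}

Consider the following conditions on a subset $S$ of an abelian group.
\begin{enumerate}[(A)]
\item If $x\in S$ then $-2x\in S$ and $-5x\in S$.
\item If $x,y\in S$ then $-x-y\in S$ or $2x-y\in S$.
\item If $x,y,z\in S$ then one of $-x-y$, $-x-z$, $-y-z$ lies in $S$.
\end{enumerate}
On a cubic, the first part of (A) comes from Lemma~\ref{carrier}. The other conditions say that $\{x,-2x,4x\}$, $\{x,-2x,y\}$ and $\{x,y,z\}$ are not ordinary triangles. We call the points outside $S$ {\em holes}, so that (B) can be restated as follows.
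\begin{enumerate}
\item[(B$'$)] If $t$ and $t+3x$ are holes then $x$ or $-t-x$ is a hole.
\end{enumerate}
A non-empty closed subset of a compact abelian group is {\em stable} if it satisfies (A) and (B). The image of a stable set under a continuous homomorphism is stable. In this section we describe stable sets, first away from the primes $2$ and $5$ and then at the primes $2$, $3$ and $5$. We begin with a descent in the integers.

\begin{lemma}\label{descent}
Let $S\subseteq1+3\ZZ$ contain $1$ and satisfy (B). Suppose that for $c\in1+3\ZZ$ the statements $c\in S$, $-2c\in S$ and $-5c\in S$ are equivalent. Then there is a prime $p\geq7$ which divides every hole in $1+3\ZZ$.
\end{lemma}

\begin{proof}
All holes in this proof lie in $1+3\ZZ$. Two holes which are not congruent modulo $9$ can be ordered as $u,u'$ with $u'\equiv u+3$. By (B$'$), one of
\begin{equation}\label{pair}
(u'-u)/3,\qquad -(2u+u')/3
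\end{equation}
is a hole. Both numbers are smaller than $\max(|u|,|u'|)$ in absolute value.

We may assume that there is a hole, and we let $h$ be one of least absolute value. Then $|h|>1$ and $h$ is prime to $30$. Let $p$ be a prime factor of $h$. Suppose that some hole is not divisible by $p$, and let $t$ be such a hole of least absolute value. Then $t$ is odd, and $t\equiv h\pmod 9$ by \eqref{pair}.

If $w\equiv h\pmod9$ is an odd hole prime to $p$ then applying \eqref{pair} to $-2h$ and $w$ gives a hole $h\pm(w-h)/3$, which is again odd and prime to $p$. Starting from $t$ and repeating, we reach an odd hole $z\not\equiv t\pmod9$ with $|z|\geq|t|$ and $|z-h|\leq|t-h|/3$. As $|t|>|h|$, these inequalities force $t=-rh$ and $z=sh$ with $1<r\leq s\leq2$.

Now apply \eqref{pair} to $t$ and $z$. The numbers $(2t+z)/3$ and $(t+2z)/3$ are smaller than $h$ in absolute value. The number $(z-t)/3$ is even, and half of it is smaller than $h$ in absolute value. In every case we obtain a hole smaller than $h$, a contradiction.
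\end{proof}

We write $x_\ell$ for the $\ell$-primary component of an element $x$ of a profinite abelian group, and use the same notation for groups. Generation is meant topologically.

\begin{lemma}\label{odd}
Let $K'$ be a procyclic group of order prime to $10$, generated by a stable set $Y$. Then there are $u\in Y$ and a prime $p\geq7$ such that $cu\in Y$ for all $c\in\widehat\ZZ$ with $c\equiv1\pmod3$ and $c\not\equiv0\pmod p$, and one of the following holds.
\begin{enumerate}[(i)]
\item The set $Y$ projects onto $K'_3$, and $u$ generates the prime-to-$3$ part of $K'$.
\item The element $u$ generates $K'$, and $Y\subseteq u+3K'\neq K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $-2$ and by $-5$ permutes every finite quotient of $K'$, so $Y=-2Y=-5Y$. For any $u\in Y$ we can therefore apply Lemma~\ref{descent} to $\{c\in1+3\ZZ\mid cu\in Y\}$ and take the closure. This proves the first assertion for every $u\in Y$, with $p$ depending on $u$. In particular, $Y$ is invariant under the units $c\in\widehat\ZZ$ with $c_3=1$.

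Given $x,y\in Y$, choose such a unit so that, for every prime $\ell\geq7$, the $\ell$-components of $-x-cy$ and of $2x-cy$ each generate $\langle x_\ell,y_\ell\rangle$. This excludes at most two non-zero residues of $c$ modulo $\ell$. By (B) there is a $z\in Y$ with
\begin{equation}\label{gcd}
\langle z_\ell\rangle=\langle x_\ell,y_\ell\rangle\ \text{ for all }\ell\geq7,\qquad z_3\in\{-x_3-y_3,\ 2x_3-y_3\}.
\end{equation}
By compactness, the closed set $Y^*$ of elements of $Y$ whose $\ell$-components generate $K'_\ell$ for all $\ell\geq7$ is non-empty.

Let $Y_3$ be the projection of $Y$ to $K'_3$. Suppose $x,y\in Y_3$ and $-x-y\notin Y_3$. By (B), $Y_3$ contains $2x-y$ and $2y-x$, a pair with the same sum and three times the difference. Repeating and passing to the limit gives $(x+y)/2\in Y_3$, contradicting (A). So $Y_3$ is closed under $(x,y)\mapsto-x-y$. It is therefore a coset of a subgroup containing $3Y_3$. Since it generates $K'_3$, it is $K'_3$ or a non-zero coset of $3K'_3$.

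In the second case any $u\in Y^*$ satisfies (ii). In the first case, given $x\in Y^*$, we apply \eqref{gcd} with $y_3=-x_3$ and obtain $z\in Y^*$ with $z_3\in\{0,3x_3\}$. In the limit we find $u\in Y^*$ with $u_3=0$, which satisfies (i).
\end{proof}

Call a finite abelian group {\em nearly cyclic} if it is cyclic or the product of $\ZZ/2$ and a cyclic group. These groups are closed under taking subgroups and quotients.

\begin{lemma}\label{small}
Let $Q$ be a nearly cyclic group whose order has no prime factor greater than $5$. Let $Z$ be a stable set which generates $Q$ and projects onto $Q_3$. Then $Z=-Z$, and $Z$ contains a cyclic subgroup $C$ of index at most two. Either $Z=Q$, or $Q\setminus Z$ is a coset of a proper subgroup of $C$ whose index is a power of two.
\end{lemma}

\begin{proof}
Multiplying by a suitable power of $10$ shows that $Q_3\subseteq Z$. Taking $x=0$ in (B) gives $Z=-Z$. Hence
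\begin{equation}\label{sym}
\text{if } x\in Z \text{ and } t,\ t+3x\text{ are holes then } t+x\text{ is a hole.}
\end{equation}
By induction on the order of $x$, the holes are invariant under every $x\in Q_3$. So we may factor out $Q_3$.

Applying (B) to $2x$ and $x$ shows that $3Z\subseteq Z$, and so $3Z=Z$. Applying it to $2w$ and $-5w$ then shows that if $2w,5w\in Z$ then $w\in Z$.

If $w\in Z$ then $w_2$ and $w_5$ lie in $Z$, being multiples of $w$ by powers of $5$ and $2$. So do the groups which they generate, because the numbers $\pm2^i5^j$ represent every residue modulo a power of $2$, and every residue modulo a power of $5$. In particular $Q_5\subseteq Z$. Conversely, suppose that $w_2\in Z$ and $w$ is a hole. Multiplying repeatedly by $2$ or $5$, chosen so as to remain among the holes, we reach a hole in $\langle w_2\rangle$ or in $Q_5$, which is impossible. So $Z$ is invariant under $Q_5$, and we may factor out $Q_5$ too.

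Now $Q$ is a $2$-group and $Z$ is a union of cyclic subgroups. Since $Z$ generates $Q$, it contains an element of maximal order, and this generates a subgroup $C$ of index at most two. Suppose that the set $T$ of holes is non-empty. It lies in the other coset of $C$, so \eqref{sym} gives $T+2t=3T$ for all $t\in T$. Let $M\leq C$ be generated by $T-T$. Then $T$ is invariant under $2M$, and $M$ is a cyclic $2$-group, so $T$ is a coset of $M$. Finally $M\neq C$, because $Z$ generates $Q$.
\end{proof}

\section{Sets of positive measure in a compact group}\label{compact}

In this section $K$ is a compact metrisable abelian group whose finite quotients are nearly cyclic. The set $S\subseteq K$ has positive Haar measure, and satisfies (A), (B) and (C) for almost all $x,y,z$. Our aim is Theorem~\ref{seventh}, which says that, with one exception, the holes have density at most $\frac17$ in a suitable coset. Measurable sets are considered up to null sets.

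Let $X$ be the set of points all of whose neighbourhoods meet $S$ in positive measure. Then $X$ is stable. By continuity of translation in $L^1$,
\begin{equation}\label{support}
\text{for every } x\in X \text{ and almost all } t,\text{ if } t,\ t+3x\notin S\text{ then } -t-x\notin S.
\end{equation}
The subgroup generated by $X$ is open, and we assume that it is $K$. Let $K^\circ$ be the identity component, which is divisible. Let $K'$ be the prime-to-$10$ part of $K/K^\circ$, and let $H_0\leq K$ be the subgroup with $H_0/K^\circ=K'$. Let $Y$ be the projection of $X$ to $K'$.

\begin{lemma}\label{deep}
Every $y\in H_0$ which projects into $Y$ lies in $X$.
\end{lemma}

\begin{proof}
Let $V$ be an open subgroup. Let $S'$ be the set of points of $S$ which agree with $y$ in the prime-to-$10$ part of $K/V$. It has positive measure. Push the uniform measure on $S'$ forward by $x\mapsto10^{j!}x$, and take a weak limit along a subsequence. The limit is supported on $X\cap(y+V)$. By Bessel's inequality its Fourier coefficients vanish at all characters of infinite order, so it is $K^\circ$-invariant. Hence $X\cap(y+V)$ contains a coset of $K^\circ$. Now let $V$ decrease to $K^\circ$.
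\end{proof}

We apply Lemma~\ref{odd} to $Y$, and define a coset $U\supseteq S$, a subgroup $H$, a coset $D_0$ of $H$ and a quotient $L$.

In case (i), let $U=K$, let $H/K^\circ$ be the prime-to-$30$ part of $K/K^\circ$, and let $D_0=H$ and $L=K/H$.

In case (ii), let $U$ be the coset of $3K$ containing $X$, and let $H=3H_0$, $D_0=U\cap H_0$ and $L=K/H_0$.

By Lemmas~\ref{odd} and \ref{deep}, one of the following holds.
\begin{enumerate}[(a)]
\item $X$ contains $D=D_0$. We put $N=H$.
\item $X$ does not contain $D_0$, but contains $D=D_0\setminus pK$, for a prime $p\geq7$ with $pK\neq K$. We put $N=pH$.
\end{enumerate}
The groups $H$, $N$ and $3N$ are divisible by $2$ and by $5$.

From now on the holes are the points of $T=U\setminus S$, and the {\em density} of a set is the proportion of it occupied by holes. A set is {\em non-null} if its density is positive. The fibres of $U\to L$ are cosets of $H$, which we call {\em slices}. Let $\tau(a)$ be the density of the slice over $a\in L$. Inside a slice, the cosets of $N$ are {\em rows}, the cosets of $3H$ are {\em columns}, and the cosets of $3N$ are {\em cells}. In case (b) we label the rows by $K/pK\cong\ZZ/p$.

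The number $e$ of columns in a slice is $1$ or $3$. If $e=3$ then we are in case (ii), and the columns are cut out by the three cosets of $9K$ in $U$. We label these by $\sigma\in\ZZ/3$, so that adding an element of $3U$ increases $\sigma$ by one. Multiplication by $-2$ and by $-5$ permutes them cyclically.

If $e=3$ and (b) holds then every cell in row $0$ of every slice is non-null. Indeed, $(u+3K')\setminus Y$ is then a non-empty open subset of $pK'$, it is invariant under multiplication by $-2$, and its preimage in $U$ does not meet $X$.

Write $E\to E'$, for cells $E,E'$ of one slice, if $E'-E=3R$ for a coset $R\subseteq D$ of $N$. This means that $E'$ is in the column after that of $E$, which is no condition if $e=1$, and that in case (b) they are in different rows. The {\em output} of the pair is the row $F=-E-R$. If the cells lie over $a$ then $F$ lies over $-a$. In case (b), if $E$ and $E'$ are in rows $i$ and $j$ then $F$ is row $-(2i+j)/3$.

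\begin{lemma}\label{output}
In almost every slice the following holds. Let $E\to E'$ have densities $\alpha,\alpha'>0$, and let their output $F$ have density $\beta$. Then $\beta\geq\max(\alpha,\alpha')$. If $\alpha=\alpha'=\beta>\frac17$ then every cell of $F$ has density $0$ or $1$.
\end{lemma}

\begin{proof}
Let $x$ be uniform in $R$. For $t\in E$, the point $t+3x$ is uniform in $E'$ and $-t-x$ is uniform in $F$. So \eqref{support}, applied with $t\in T\cap E$, gives $\beta\geq\alpha'$. Fixing $t'\in T\cap E'$ instead, and putting $t=t'-3x$, we have $-t-x=2x-t'$, which is again uniform in $F$. This gives $\beta\geq\alpha$.

If $\beta=\alpha'$ then the first implication is an equivalence. That is, for almost all $t\in T\cap E$ and $y\in F$,
\begin{equation}\label{equal}
y\in T\iff -3y-2t\in T.
\end{equation}
So the stabiliser of $T\cap E'$ in $3N$ contains $2(t_1-t_2)$ for almost all $t_1,t_2\in T\cap E$, and it has index at most $1/\alpha<7$. The index is prime to $10$, so it is $1$ or $3$, and the stabiliser contains $9N$. By \eqref{equal}, $T\cap F$ is invariant under $3N$.
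\end{proof}

\begin{lemma}\label{slices}
For almost all $a\in L$ with $\max(\tau(a),\tau(-a))>\frac17$, either $\tau(a)=\tau(-a)=1$, or $e=3$ and the maximum is attained by a slice whose holes lie in one column. In particular, almost everywhere $\tau=1$ or $\tau\leq\frac13$.
\end{lemma}

\begin{proof}
Suppose that the second alternative fails. It suffices to prove that all cells of the two slices have the same density, since by Lemma~\ref{output} this density must then be $1$.

In case (a) the rows are the slices. Suppose $\tau(a)\geq\tau(-a)$. Every non-null cell over $a$ belongs to a pair $E\to E'$ of non-null cells, so its density is at most $\tau(-a)$. Hence all cells over $a$ have density $\tau(a)=\tau(-a)$. By symmetry, so do the cells over $-a$.

In case (b), call a cell {\em active} if it belongs to a pair $E\to E'$ of non-null cells. One of the two slices has density greater than $1/p$, so it has two non-null rows, and therefore an active cell. Let $\delta$ be the largest density of an active cell in the two slices. Call a row {\em extreme} if all its cells have density $\delta$. We claim that each slice has two extreme rows.

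If $e=1$ then two non-null rows of one slice, taken in both orders, have two different outputs. So both slices have two non-null rows, and all non-null cells are active. Pairing a row of density $\delta$ with another non-null row gives two extreme rows in the opposite slice, and these give two in the first.

If $e=3$ then every non-null cell outside row $0$ is active, since it can be paired with a cell in row $0$. So a row $j\neq0$ of density at least $\delta$ is extreme. An active cell of density $\delta$ belongs to a non-null pair with exactly one cell in row $0$, and the output is such a row $j$. Pairing rows $j$ and $0$ in both orders gives the extreme rows $-j/3$ and $-2j/3$ in the opposite slice. Repeating this once proves the claim.

By the claim, all non-null cells in the two slices are active. Let $J,J'\subseteq\ZZ/p$ be the sets of extreme rows in the two slices. Then
$$
\{-(2i+j)/3\mid i,j\in J,\ i\neq j\}\subseteq J',
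$$
and the same holds with $J$ and $J'$ interchanged. If $|J|=s$ then the set on the left has at least $\min(p,2s-2)$ elements. For $2s-2>p$ this is the pigeonhole principle. For $2s-2<p$ it follows from the Combinatorial Nullstellensatz \cite{Alon}, because for any $2s-3$ constants $c$ the coefficient of $x^{s-1}y^{s-1}$ in $(x-y)\prod_c(2x+y-c)$ is $-2^{s-2}\binom{2s-3}{s-2}$, which is non-zero modulo $p$.

So either $J=J'=\ZZ/p$, as required, or $|J|=|J'|=2$. In the latter case, if the elements of $J$ differ by $\pm d$ then those of $J'$ differ by $\pm d/3$, and those of $J$ by $\pm d/9$. Then $p$ divides $8$ or $10$, which is false.
\end{proof}

\begin{theorem}\label{seventh}
Either $U$ has density at most $\frac17$, or $K/2K\cong(\ZZ/2)^2$ and $T$ is the intersection of $U$ with a non-zero coset of $2K$.
\end{theorem}

\begin{proof}
Let $\tau_\sigma(a)$ be the density of column $\sigma$ of the slice over $a$, so that $\tau_\sigma=\tau$ if $e=1$. In (B$'$), fix one of the two holes and let $x$ range over the slice over $c$. This shows that for almost all $(a,c)$ with $\tau_\sigma(a)>0$,
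\begin{equation}\label{ineq}
\tau_{\sigma+1}(a+3c)\leq\tau(c)+\tau(-a-c),\qquad \tau_{\sigma-1}(a-3c)\leq\tau(c)+\tau(2c-a).
\end{equation}
Let $\Omega=\{a\in L\mid\tau(a)=1\}$.

\medskip

Suppose first that $\Omega$ has measure zero. Let $m$ be the essential supremum of $\tau$, and assume, as we may, that $m>\frac17$. By Lemma~\ref{slices} we have $e=3$, and for some $\sigma$ a set of slices of positive measure have density greater than $2m/3$ and all their holes in column $\sigma$. These slices have $\tau_\sigma>2m$. Multiplication by $3$ is invertible on $L$, so by \eqref{ineq} the other two columns contain no holes. Thus $T$ lies in one coset $U_\sigma$ of $9K$, and $U\setminus U_\sigma\subseteq S$.

The points of $U_\sigma\cap2K$ and $U_\sigma\cap5K$ have the form $-2x$ and $-5x$ with $x\in U\setminus U_\sigma$. So by (A), $T$ does not meet $2K$ or $5K$.

Nor can $T$ meet three non-zero cosets of $2K$ in positive measure. If it did then, as these cosets sum to zero, the triples $(x,y,z)$ with $-x-y,-x-z,-y-z\in T$ would have positive measure. For such a triple $-2x,-2y,-2z\in U_\sigma$, so $x,y,z\in U\setminus U_\sigma$, contradicting (C). So $T$ meets at most half of the cosets of $2K$, and the density of $U$ is at most
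$$
\tfrac13\cdot\tfrac12\cdot\tfrac45=\tfrac2{15}<\tfrac17 .
$$

Suppose now that $\Omega$ has positive measure. Let $Z$ be the image of $X$ in $L$, and apply Lemma~\ref{small} to the finite quotients of $L$. There are finitely many subgroups of index at most two, and an increasing sequence of cosets of open subgroups is eventually constant. So $Z=-Z$, and $Z$ contains a procyclic subgroup $C$ of index at most two. Moreover, either $Z=L$ or $L\setminus Z=b+M$, where $b\notin C$, $2b\in M$, and $M$ is a proper open subgroup of $C$ whose index is a power of two.

Clearly $L\setminus Z\subseteq\Omega$, and we show that equality holds. By \eqref{support}, for every $c\in C$ and almost all $w$, if $w-c$ and $w+2c$ lie in $\Omega$ then so does $-w$. Almost every $a\in\Omega$ has a neighbourhood $a+V$, with $V$ an open subgroup of $C$, more than four fifths of which lies in $\Omega$. Since $[V:2V]\leq2$, for every $w\in a+V$ a positive proportion of the $c\in V$ satisfy $w-c,w+2c\in\Omega$. So $-a+V\subseteq\Omega$, which implies that $-a\notin Z$, and hence $a\notin Z$. Therefore $\Omega=b+M$.

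Let $M_1$ be the group $M\cup(b+M)$. For almost all $a$ with $\tau(a)>0$ we can use \eqref{ineq} with $a-3c\in\Omega$, and obtain $\tau(c)+\tau(2c-a)\geq1$. By Lemma~\ref{slices}, $c$ or $2c-a$ lies in $\Omega$, and in both cases $a\in M_1$. In particular $\tau$ vanishes on $C\setminus2C$, as $M\subseteq2C$. By (A) we have $\tau(-2a)\leq\tau(a)$, and the sets $(-2)^j(C\setminus2C)$ cover almost all of $C$. So $\tau$ vanishes on $C$, and $T$ is the preimage of $b+M$.

If $[L:M]\geq8$ then $U$ has density at most $\frac18$. Otherwise $L/M\cong(\ZZ/2)^2$, this quotient is $K/2K$, and we have the second alternative.
\end{proof}

\section{Structure theorems}\label{structure}

We return to the sets $\cP$ of Section~\ref{graph}. We first place every point of $\cP$ in one finite group, and then identify $\cP$ exactly.

\begin{theorem}[Weak structure theorem]\label{weak}
If $\cP$ spans at least $\frac1{12}n^2$ ordinary lines then it is contained in a subgroup of order $O(n)$ of a smooth or acnodal cubic.
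\end{theorem}

\begin{proof}
Call two carriers {\em equivalent} if they lie on the same cubic and their intersection is large. Their sum is then a carrier equivalent to both.

If $G,G'$ are inequivalent then almost all pairs $(x,y)\in(G\cap\cP)\times(G'\cap\cP)$ are adjacent. On different cubics this follows from Lemma~\ref{oncubic}(ii). On the same cubic we use in addition that at most $n|G\cap G'|=o(n^2)$ pairs have $-x-y\in\cP$. As there is no triangle, there are at most two equivalence classes.

In each class choose an increasing sequence of carriers whose union meets $\cP$ in a set of the largest possible measure. By Lemma~\ref{carrier}, these sets cover almost all of $\cP$.

Suppose that there are two of them, $\cP_1\subset\cC_1$ and $\cP_2\subset\cC_2$. For almost all $x\in\cP_1$ we have $-2x\in\cP_1$, and both $x$ and $-2x$ are adjacent to almost all of $\cP_2$. So they are not adjacent to each other, and the tangent at $x$ contains a point of $\cP\setminus\cC_1$. A point lies on at most six tangents, so for almost all $x$ this point is in $\cP_2$. Hence $\cC_1\neq\cC_2$, and a sufficiently late carrier in the second sequence meets the tangents of a sufficiently late carrier in the first. The same holds with the roles reversed, contradicting Lemma~\ref{mutual}.

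So there is one class, and some carrier $G$ has $|\cP\setminus G|\leq n/100$. Suppose $q\in\cP\setminus G$. Only $o(n)$ lines through $q$ contain two points of $G$. This is Lemma~\ref{chords} if $q$ is off the cubic, and if $q$ is on the cubic there is no such line. So $q$ is adjacent to all but $n/50+o(n)$ points of $\cP$. No two neighbours of $q$ are adjacent, so there are at most $n^2/50+o(n^2)$ ordinary lines, a contradiction.
\end{proof}

\begin{theorem}[Full structure theorem]\label{full}
Let $k\geq4$ and $\varepsilon>0$, and let $n$ be sufficiently large. Let $\cP$ be a set of $n$ points in the real projective plane with no $k$ collinear and no ordinary triangle. If $\cP$ spans at least $(\frac1{12}+\varepsilon)n^2$ ordinary lines then $\cP$ is a three-coset set.
\end{theorem}

\begin{proof}
Suppose not, and take a sequence of counterexamples with $n\to\infty$. By Theorem~\ref{weak}, $\cP$ lies in a carrier $G$. Distinct points $x,y\in\cP$ are then adjacent if and only if $-x-y\notin\cP\setminus\{x,y\}$. By Lemma~\ref{carrier} and the absence of triangles, $\cP$ satisfies (A), (B) and (C) for almost all $x,y,z$.

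We pass to a compact group, using the Fourier factor of Szegedy \cite{Szegedy}. Give the ultraproduct of the groups $G$ its Loeb probability measure. By a character of it we mean a limit of characters of the groups $G$. The characters at which $1_\cP$ has a non-zero Fourier coefficient generate a countable group. Let $K$ be its dual, $\pi$ the natural measure-preserving homomorphism to $K$, and $f:K\to[0,1]$ the conditional expectation of $1_\cP$. Then $g=1_\cP-f\circ\pi$ is orthogonal to every character. The finite quotients of $K$ are quotients of $G$, so they are nearly cyclic.

Let $\chi$ be a character and let $g_1,g_2,g_3$ be bounded measurable functions, one of which is $g$. Then the integrals
$$
\int\chi(x)g(-5x),\qquad \iint g_1(x)g_2(y)g_3(-x-y),\qquad \iint\chi(x)g_1(y)g_2(-x-y)g_3(2x-y)
$$
vanish. To see this, expand in Fourier series on $G$. In the surviving terms each frequency determines the others up to $O(1)$ choices, so the claim follows from Cauchy--Schwarz and Parseval.

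The second integral allows us to replace $1_\cP$ by $f$ in (C), first at each of the three sums and then at $x$, $y$ and $z$. So for almost all $x,y,z\in K$,
\begin{equation}\label{zero}
f(x)f(y)f(z)\,(1-f(-x-y))\,(1-f(-x-z))\,(1-f(-y-z))=0.
\end{equation}
Let $S=\{x\in K\mid f(x)=1\}$. Up to null sets, $\pi^{-1}(S)\subseteq\cP\subseteq\pi^{-1}\{f>0\}$. For $\delta>0$, the set on which $f(x)\geq\delta$ and $f(-2x)\leq1-\delta$ has measure zero. Otherwise Lemma~\ref{midpoints}, applied to a large subset of its preimage, would contradict \eqref{zero}. So $-2x\in S$ for almost all $x$ with $f(x)>0$, and $S$ has positive measure.

Approximating $1_S$ by trigonometric polynomials and using the first and third integrals, we find that $-5x\in S$ for almost all $x\in S$, and that for almost all $x,y$,
\begin{equation}\label{mixed}
\text{if } x\in S\text{ and } f(y)>0\text{ then } -x-y\in S\text{ or } 2x-y\in S.
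\end{equation}
Thus $S$ satisfies (A), (B) and (C) almost everywhere. We apply Theorem~\ref{seventh} in the open subgroup generated by the support of $S$. By \eqref{mixed}, $f$ vanishes outside the coset $U$. We use the same letter for the preimage of $U$ in $G$. It is a coset $x_0+G_0$ with $3x_0\in G_0$, and it contains all but $o(n)$ points of $\cP$.

In the first alternative of Theorem~\ref{seventh} we have $|U\setminus\cP|\leq n/6+o(n)$. The number of ordinary lines is then at most
$$
\tfrac12n\,|U\setminus\cP|+o(n^2)\leq\tfrac1{12}n^2+o(n^2),
$$
contrary to the hypothesis.

So the second alternative holds. The group $G_1$ generated by $U$ has a quotient map $\eta:G_1\to G_1/2G_1\cong(\ZZ/2)^2$. In particular the cubic is smooth with two components. There is a $b\neq0$ such that $\cP$ contains almost all of the three fibres $E,O,V$ of $\eta$ in $U$ which do not lie over $b$, where $\eta(E)=0$. Taking $x$ over $0$ in \eqref{mixed} shows that only $o(n)$ points of $\cP$ lie over $b$. We now remove the errors.

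Suppose $y\in\cP$ is not in $E\cup O\cup V$. Then neither is $-x-y$, for any $x\in E$, so $y$ is adjacent to almost all of $E$. Hence $\{x,-2x,y\}$ is an ordinary triangle for almost all $x\in E$. Therefore $\cP\subseteq E\cup O\cup V$, and every point of $\cP\cap O$ is adjacent to every point of $\cP\cap V$.

If $w\in E\setminus\cP$ then $\{o,-w-o,v\}$ is an ordinary triangle for almost all $o\in O$ and $v\in V$. If $w\in O\setminus\cP$ then $\{v,-2v,2v-w\}$ is an ordinary triangle for almost all $v\in V$, and similarly if $w\in V\setminus\cP$. So $\cP=E\cup O\cup V$.

If a $2$-torsion point $t$ had $\eta(t)=b$ then $\{o,o+t,-2o\}$ would be an ordinary triangle for $o\in O$. So $b$ is not in the image of the $2$-torsion subgroup, and this forces $G_0\cong\ZZ/2\times\ZZ/4m$ for some $m$. Finally, a point $x\in U$ of order $9$ would give the ordinary triangle $\{x,-2x,4x\}$. Hence $\cP$ is a three-coset set, a contradiction.
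\end{proof}

\begin{theorem}\label{main}
Let $k\geq4$ be fixed. If $n$ is a sufficiently large multiple of $6$ then
$$
F_{3,k}(n)=\tfrac19n^2+n-\nu(n),
$$
and the extremal sets are the three-coset sets. If $n\to\infty$ through integers not divisible by $6$ then
$$
F_{3,k}(n)=\big(\tfrac1{12}+o(1)\big)n^2 .
$$
\end{theorem}

\begin{proof}
The first statement follows from Lemma~\ref{example} and Theorem~\ref{full}. If $6\nmid n$ then there is no three-coset set of size $n$. So Theorem~\ref{full} gives the upper bound, and \eqref{lower} gives the lower bound.
\end{proof}

\section{Comments and conjectures}

Some bound on the number of collinear points is necessary. Two lines with $n/2$ points each span $n^2/4$ ordinary lines and no ordinary triangle. Our proof does not allow $k$ to grow with $n$ at any specified rate, and it gives no explicit value of $n$ from which Theorem~\ref{main} holds.

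The density $\frac2{15}$ in the proof of Theorem~\ref{seventh} does occur. In $\ZZ/90$, take the residues congruent to $1$ modulo $3$, and delete those which are congruent to $1$ modulo $9$ and prime to $10$. The resulting set satisfies (A), (B) and (C). So a classification of the sets with somewhat fewer than $\frac1{12}n^2$ ordinary lines would have to take further configurations into account.

When $6\nmid n$ we have determined only the leading term. We expect the construction of \cite{APSSV} to be much closer to optimal than we have proved.

\begin{conjecture}
If $k\geq4$ is fixed and $6\nmid n$ then $F_{3,k}(n)=\frac1{12}n^2+O(n)$.
\end{conjecture}

We have not determined $F_{r,k}(n)$ for $r\geq4$. There the points may be spread over several cubics, and the argument of Theorem~\ref{weak} no longer reduces the problem to a single group.

\end{document}
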